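# Design of model-free delay coupling for synchronization in time-delayed systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We design a unidirectional coupling that brings a time-delayed system to a prescribed synchronization state when both the driver and the response are unknown and all signals reach the coupling after an arbitrarily long delay. The targets include complete, anti-, lag, anticipating, mixed and generalized synchronization and amplitude death. Convergence is global and asymptotically exact. A single coupling works for all Lipschitz systems with finitely many unknown delays, and for a much larger class that contains the delayed Rössler system. We give a necessary and sufficient condition for a class of systems to admit such a coupling, and show that the condition can fail. The time spent with an error above ε is at most ε^{−(d−1)−o(1)} for a driver orbit of dimension d that stays away from equilibria. No coupling improves this exponent in general.

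**A coupling can be engineered so that one oscillator follows a chosen function of another. The usual recipe cancels the dynamics of the response and adds a correction proportional to the error. It needs the equations of the response and its present state. Neither may be available: the nonlinearity and the internal delays may be unknown, and signals take time to travel. A delay in the loop can be compensated with a model, and a missing model can be compensated with fast feedback, but each remedy relies on what the other difficulty removes. We show that the two difficulties can be overcome together. The coupling learns both systems from their past, forecasts across the delay, and restarts when a forecast goes badly wrong. We prove that it restarts only finitely often and that the error then tends to zero.**

## I. Introduction

The open-plus-closed-loop (OPCL) method [1,2] derives a coupling from the desired synchronization state. Ghosh, Grosu and Dana [3] carried it over to delay systems. For a response $\dot x=f(x(t),x(t-\tau))+D$, a goal $g(t)=\alpha y(t-\tau_c)$ and the error $e=x-g$, their coupling is

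$$D=\dot g-f(g(t),g(t-\tau))+(H_1-\partial_1f)\,e(t)+(H_2-\partial_2f)\,e(t-\tau). \tag{1}$$

They give a matrix inequality for $H_1,H_2$ that makes the linearized error equation stable. The result is local, and (1) uses $f$, its Jacobians, $\tau$ and the undelayed state $x(t)$. The delay $\tau_c$ shifts the goal but does not enter the feedback loop.

Other work lifts these restrictions separately. With a known model, cancelling the whole nonlinearity gives global targeting [4], and predictors compensate loop delays of any length [5,6]. Without a model, funnel control [7] and nonparametric adaptive control [8] achieve tracking with undelayed feedback. Berger *et al.* [9] treat unknown dynamics together with a loop delay, also for higher relative degree. They assume linear growth and a sufficiently small delay, and they bound a corrected error without making it vanish. There are also negative results. Feedback cannot stabilize all unknown maps with Lipschitz constant $3/2+\sqrt2$ [10], and sampled-data feedback fails when the slope bound times the sampling period is large [11].

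We keep the setting of [3], in which all variables are measured and coupled. We obtain global and exact synchronization with no model, no bound on the mismatch and no restriction on the loop delay. To our knowledge, no earlier design has these properties together.

Several ingredients are borrowed. We forecast by the method of analogues [12,13], using McShane's interpolation formula [14] with an estimated Lipschitz constant, as in [15]. Nearest-neighbour feedback appears in [10], and control with finitely many mistakes in [16]. Trying a list of controllers in turn goes back to Mårtensson [17]. The new elements are the reset criterion, the probing signal that verifies it for unknown unstable delay systems, and the closed-loop error count.

Section II constructs the coupling and proves the criterion. Section III applies it to classes containing the Mackey-Glass and delayed Rössler systems and gives a counterexample. Section IV determines the rate of synchronization, and Section V concludes.

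## II. Theory of model-free OPCL delay coupling

The driver and the response are

$$\dot y=\tilde f(y_t),\quad y\in\mathbb R^m,\qquad\qquad \dot x=f(x_t)+D(t),\quad x\in\mathbb R^n. \tag{2}$$

Here $x_t(\theta)=x(t+\theta)$, $\theta\le0$, denotes the history. We use the maximum norm $|\cdot|$ for vectors and write $\|\phi\|_r=\max_{-r\le\theta\le0}|\phi(\theta)|$. Initial functions are bounded and continuous on $(-\infty,0]$. Statements about derivatives hold almost everywhere. We assume throughout:

- **(A1)** The functionals $f$ and $\tilde f$ depend only on the last $r\ge1$ and $\tilde r\ge1$ time units, respectively, and are Lipschitz on bounded sets.
- **(A2)** The solution of the driver is bounded.
- **(A3)** For any $B$ and $T$, the solutions of the response with $\|x_0\|_r\le B$ and $|D|\le B$ exist on $[0,T]$ and have a common bound.

No relation between $f$ and $\tilde f$ is assumed. The goal dynamics and the error are

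$$g(t)=\Phi(y(t-\tau_c)),\qquad e=x-g,$$

with any $C^2$ map $\Phi:\mathbb R^m\to\mathbb R^n$ and any real $\tau_c$. The choice $\Phi(y)=\alpha y$ gives all targets of [3], and $\tau_c<0$ gives anticipation.

Let $\ell>0$ be the known loop delay. A *coupling* is a deterministic rule that produces a locally bounded measurable $D(t)$ from $t$ and the records of $x$ and $y$ up to time $t-\ell$. We take $\ell$ as the unit of time, so $\ell=1$. The coupling is *universal* for a class $\mathcal C$ of responses if

$$e(t)\to0,\qquad \dot e(t)\to0\qquad(t\to\infty) \tag{3}$$

for every $f\in\mathcal C$, every driver and all initial functions. In that case $D$ is bounded and $D-[\dot g-f(g_t)]\to0$. Thus the coupling recovers the open-loop part of (1).

Our main class consists of systems with point delays,

$$f(x_t)=F(x(t),x(t-\tau_1),\dots,x(t-\tau_\nu)).$$

Let $\exp_i$ be the $i$-fold iterated exponential. We write $f\in\mathcal P_i$ if $\nu\le i$, all delays lie in $[1/i,i]$, and for every $R\ge0$:

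- **(a)** On the ball $|\xi|\le R$, both $|F|$ and the Lipschitz constant of $F$ are at most $\exp_i(R)$.
- **(b)** $\xi_0\cdot F(\xi_0,\dots,\xi_\nu)\le\exp_i(R)(1+\xi_0\cdot\xi_0)$ whenever $|\xi_1|,\dots,|\xi_\nu|\le R$.

The union $\mathcal P=\bigcup_i\mathcal P_i$ is unchanged by rescaling time. It contains every globally Lipschitz $F$, with any finite number of positive delays.

**Theorem 1.** *For every loop delay and every target there is a universal coupling for $\mathcal P$. It depends only on $m$, $n$, $\ell$, $\Phi$ and $\tau_c$.*

We deduce this from a general criterion. A *reset* for $\mathcal C$ is a procedure that is called at an integer time $\ge1$ with a positive integer $j$. It generates $D$ under the same delay restriction, and it stops at an integer time $T$ chosen from the records up to $T-1$. For each $f\in\mathcal C$ it must always stop. There must also be constants $R$ and $j_0$, depending only on $f$, such that whatever the past,

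$$|x|+|\dot x|\le R\quad\text{on }[T-j,T],\qquad\text{provided } j\ge j_0. \tag{4}$$

The constants $R$ and $j_0$ need not be known.

**Theorem 2.** *For any target, a class admits a universal coupling if and only if it admits a reset.*

The rest of this section proves Theorem 2.

*Learning the vector fields.* Let $u$ stand for $x$ or $y$. Let $v=\dot x-D$ or $v=\dot y$ be its measured free velocity, so that $v(s)=f(x_s)$ or $\tilde f(y_s)$. Given a set $S\subset[0,\infty)$ of training times, put $S_k=S\cap[0,k-1]$. Let $\Lambda_k$ be the least positive integer $\Lambda$ such that

$$|v(s)|\le\Lambda,\qquad |v(s)-v(s')|\le\Lambda\|u_s-u_{s'}\|_\Lambda\qquad(s,s'\in S_k). \tag{5}$$

It exists by (A1). Define, component by component,

$$\hat f_k(\phi)=\min\Big\{\Lambda_k,\ \inf_{s\in S_k}\big[v(s)+\Lambda_k\|\phi-u_s\|_{\Lambda_k}\big]\Big\}. \tag{6}$$

This functional is bounded by $\Lambda_k$, has Lipschitz constant $\Lambda_k$, and satisfies $\hat f_k(u_s)=v(s)$ on $S_k$.

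The *forecast* $U^k$ equals $u$ up to time $k-1$ and then solves $\dot U=\hat f_k(U_t)+D$, with $D$ omitted for the driver. Fix an integer horizon $h\ge1+|\tau_c|$.

**Lemma 1.** *Let $k$ run through an infinite set of integers, with intervals $J_k=[k-1,b_k]\subset S$ and $b_k\le k+h$. Suppose the histories $u_s$, $s\in S$, are bounded over the memory of the system. Then $\Lambda_k$ is eventually a constant $\Lambda$, and from then on*

$$|u-U^k|+|\dot u-\dot U^k|\le C\delta_k\ \text{ on }J_k,\qquad \delta_k=\sup_{t\in J_k}\inf_{s\in S_k}\|u_t-u_s\|_\Lambda, \tag{7}$$

*with $C$ independent of $k$. If these histories are also totally bounded in $\|\cdot\|_\Lambda$, then $\delta_k\to0$.*

*Proof.* The integers $\Lambda_k$ are nondecreasing, and they are bounded by (A1). Their limit $\Lambda$ therefore satisfies (5) on all of $S$. For $t\in J_k$ and $s\in S_k$,

$$|v(t)-\hat f_k(u_t)|\le|v(t)-v(s)|+|\hat f_k(u_s)-\hat f_k(u_t)|\le2\Lambda\|u_t-u_s\|_\Lambda .$$

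Hence $z=u-U^k$ satisfies $|\dot z|\le2\Lambda\delta_k+\Lambda\|z_t\|_\Lambda$ on $J_k$. Gronwall's inequality gives (7).

Suppose $\delta_k>\varepsilon$ for infinitely many $k$. Keep a subsequence with gaps at least $h+1$, and choose $t_k\in J_k$ at which the infimum in (7) exceeds $\varepsilon$. Each $t_k$ belongs to every later $S_{k'}$ of the subsequence. The histories $u_{t_k}$ are then pairwise more than $\varepsilon$ apart, which contradicts total boundedness. ∎

*Definition of the coupling.* Keep $D=0$ until an integer time larger than $h$. Then run reset $j$ followed by attempt $j$, for $j=1,2,\dots$. Attempt $j$ begins at the time $T_j$ when reset $j$ stops. It consists of steps $k=T_j,T_j+1,\dots$. Step $k$ is carried out at time $k$, as follows.

1. Forecast the driver up to time $k+h$, with training set $[0,\infty)$. Call the forecast $Y^k$ and put $G^k(t)=\Phi(Y^k(t-\tau_c))$ on $[k,k+1]$.
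2. Forecast the response on $[k-1,k]$, where $D$ is already known, with the training set specified below. Call the forecast $X^k$ and the learned functional $\hat f_k$.
3. Continue $X^k$ on $[k,k+1]$ and apply the coupling according to

$$X^k(t)=G^k(t)+(k+1-t)c_k,\qquad c_k=X^k(k)-G^k(k), \tag{8}$$

$$D(t)=\dot G^k(t)-\hat f_k(X^k_t)-c_k. \tag{9}$$

Formula (9) has the OPCL structure, with learned and forecast quantities in place of exact ones. By construction $X^k$ solves the forecast equation on all of $[k-1,k+1]$.

The *failure time* $s_j\le\infty$ is the first $s$ such that $|x(s)-X^k(s)|=1$ for some step $k$ of attempt $j$ with $s\in[k-1,k+1]$. The attempt is abandoned, and the next reset is called, at the first integer $k\ge s_j+1$. The training set of the response is

$$S=\bigcup_j\,[T_j-1,s_j]. \tag{10}$$

Data recorded after a failure are therefore discarded until the end of the next reset. All decisions at time $k$ use records up to $k-1$ only. The solution exists for all time by (A3), and infinitely many steps are performed because every reset stops.

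*Convergence.* The driver and its velocity are bounded. By the Arzelà-Ascoli theorem, Lemma 1 applies to it with $J_k=[k-1,k+h]$. Denote its constant by $\tilde\Lambda$ and its distances by $\tilde\delta_k$. Then $\tilde\delta_k\to0$, and $|G^k|+|\dot G^k|\le\bar G$ for a constant $\bar G$.

We next bound the response on $S$, without using any bound on its learned functional. If $T_j<k\le s_j$, then $x(k)$ is within 1 of $X^{k-1}(k)=G^{k-1}(k)$. Thus for every integer $k\in[T_j,s_j]$,

$$|X^k(k)|\le|x(k)|+1\le|x(T_j)|+\bar G+2 .$$

By (8) and the definition of $s_j$,

$$|x|\le|x(T_j)|+3\bar G+3\quad\text{on }[T_j,s_j]. \tag{11}$$

For $j\ge\max(j_0,r+1)$, (4) and (11) bound $\|x_s\|_r$ uniformly for $s\in[T_j-1,s_j]$. Each of the finitely many other attempts also contributes a bounded set, by (11). Lemma 1 now shows that $\Lambda_k$ settles at a value $\Lambda$.

On $[T_j,s_j]$ we have $|\dot x|\le2\Lambda+\bar G+|c_k|$, and $c_k$ is uniformly bounded there. Together with (4), this makes $x$ uniformly bounded and uniformly Lipschitz on $[T_j-j,s_j]$ for large $j$. For each of the finitely many remaining attempts, $x$ is bounded and Lipschitz on $[T_j,s_j]$, and the histories not covered by this come from a compact time interval. Hence $\{x_s:s\in S\}$ is totally bounded in $\|\cdot\|_\Lambda$.

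Apply Lemma 1 with $J_k=[k-1,\min(k+1,s_j)]$. The forecast errors on $J_k$ tend to zero. A failure requires an error equal to 1 on some $J_k$, so only finitely many attempts fail, and the last one continues forever. During it, on $[k,k+1]$,

$$e=(x-X^k)+(G^k-g)+(k+1-t)c_k,$$

$$c_k=[X^k(k)-x(k)]+[x(k)-X^{k-1}(k)]+[G^{k-1}(k)-G^k(k)].$$

Let $E_k$ be the supremum of $|e|+|\dot e|$ on $[k,k+1]$. From (7), for large $k$,

$$E_k\le C(\delta_k+\delta_{k-1}+\tilde\delta_k+\tilde\delta_{k-1})\to0. \tag{12}$$

This proves (3).

*Necessity.* Suppose a universal coupling exists. To obtain a reset, start it afresh from the current history and feed it the driver $y\equiv0$. Then $x\to g_0=\Phi(0)$ and $\dot x\to0$, while $v\to f(g_0)$ and $D\to-f(g_0)$. Stop at the first integer $T$, at least $j+1$ after the call, such that

$$|x-g_0|+|\dot x|\le1\ \text{ on }[T-1-j,T-1],\qquad |D+v(T-1)|\le1\ \text{ on }[T-1,T].$$

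Such a time exists and can be recognized from the available records. If $j\ge r$, then $\|x_{T-1}\|_r$ and the input on $[T-1,T]$ are bounded in terms of $f$ and $g_0$. Assumption (A3) gives (4). This completes the proof of Theorem 2. ∎

The target may also be changed during operation. If $\Phi(y)=\alpha y$ and $\alpha$ is switched at integer times within a bounded set, the proof is unchanged, and (12) holds at every large $k$ that is not a switching time. Asymptotically, a change from synchronization to antisynchronization therefore takes one loop delay.

## III. Targeting synchronization: examples

*Mackey-Glass and other dissipative systems.* For the response

$$\dot x=-\eta_1x+\frac{\eta_2x(t-\tau)}{1+x(t-\tau)^{10}}+D,\qquad\eta_1>0,$$

the reset consists of switching off and waiting. More generally, consider all responses for which there are constants $C,R$ such that the uncoupled solutions satisfy $|x(t)|\le R$ for $t\ge C(1+\|x_0\|_r)$. Distributed delays are allowed.

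Let $B$ be the supremum of $|x|$ up to the time of the call, rounded up to an integer. It is known one time unit later. Set $D=0$ for $j(B+3)$ time units. If $j\ge\max(C,r)$, then $|x|\le R$ during the last $2j$ units, so $\dot x$ is bounded in terms of $f$ during the last $j$ units. This is a reset. One explicit coupling therefore works for this whole class, with none of its constants known.

*Delayed Rössler and other systems in $\mathcal P$.* The second example of [3] has the vector field

$$\big(-x_2-\exp[x_3(t-\tau)],\ \ x_1+ax_2,\ \ x_1+b\exp[-x_3(t-\tau)]-c\big).$$

It is not globally Lipschitz, but it satisfies (a) and (b). Members of $\mathcal P$ need not be dissipative, so waiting is not enough.

Instead we probe the system with large displacements that occupy very little time. They hardly affect the later motion, yet they reveal $F$ on a large region. Because the delays are unknown, the probe must present every pattern of values at every possible set of delays. The next lemma achieves this. It is related to the existence of null sets that contain copies of all finite sets [18].

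**Lemma 2.** *Let $i,N,Q$ be positive integers and $0<\eta<1$. There are smooth functions $\chi_1,\dots,\chi_Q\ge0$, with $\sum_q\chi_q\le1$, supported in a compact subset of $(-i-1,1)$ of measure at most $\eta$, that have the following property. For every $q$ and all $s_1,\dots,s_N\in[-i,0]$, there is $\sigma\in(0,\eta)$ with $\chi_q(s_a+\sigma)=1$ for $a=1,\dots,N$.*

*Proof.* Let $O$ be a dense open subset of $(-i-1,1)$. Its measure can be as small as we wish. For $s\in[-i,0]^N$, the shifts $\sigma\in(0,\eta)$ with all $s_a+\sigma\in O$ form a finite intersection of dense open sets. They therefore include a closed interval, and that interval also serves a compact neighbourhood of $s$. By compactness of $[-i,0]^N$, there are a compact $V\subset O$ and $\gamma>0$ such that, for every $s$, the shifts with all $s_a+\sigma\in V$ have measure at least $\gamma$.

Choose such triples $(O_q,V_q,\gamma_q)$ successively, with

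$$\sum_q\operatorname{meas}O_q\le\eta,\qquad N\sum_{q'>q}\operatorname{meas}O_{q'}<\gamma_q .$$

Then for each $q$ and $s$, some shift puts all $N$ points in $V_q$ and none in a later $O_{q'}$. Take smooth $\zeta_q$ with values in $[0,1]$, equal to 1 on $V_q$ and compactly supported in $O_q$. The functions $\chi_q=\zeta_q\prod_{q'>q}(1-\zeta_{q'})$ have the required properties. ∎

*Proof of Theorem 1.* We begin with an a priori bound. For $f\in\mathcal P_i$, condition (b) shows that $w=(1+x\cdot x)^{1/2}$ satisfies

$$\dot w\le\exp_i(R)\,w+\sqrt n\,|D|$$

on any interval of length $1/i$, where $R$ bounds the preceding $i$ time units. Proceeding interval by interval, we obtain a known function $\beta(i,B,T)\ge B$ such that

$$\|x_0\|_i\le B,\quad\int_0^T|D|\,dt\le B\quad\Longrightarrow\quad|x|\le\beta(i,B,T)\ \text{ on }[-i,T]. \tag{13}$$

In particular (A3) holds.

We now construct a reset. Given $j$, it runs trials $i=1,2,\dots$, where trial $i$ is designed on the hypothesis $f\in\mathcal P_i$. Shift time so that the trial starts at 0. By (13), the records up to time $-1$ and the input on $[-1,0]$ give a number $B\ge1$ that bounds $\|x_0\|_i$ under this hypothesis. Put

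$$T=2i+4,\quad\beta_0=\beta(i,B,T),\quad\beta_1=\beta(i,\beta_0,1),\quad\Gamma=\exp_i(4\beta_1),$$

$$\varepsilon=\frac{\exp[-\Gamma(j+2)]}{8\Gamma},\qquad\eta=\min\Big\{\frac{\varepsilon}{3\Gamma},\frac1{2\Gamma(i+1)}\Big\}.$$

Let $\psi_1,\dots,\psi_Q$ be an $\varepsilon$-net in the compact set of $2\Gamma$-Lipschitz functions on $[-i,0]$ bounded by $2\beta_1$. Extend them by constants. Take the $\chi_q$ from Lemma 2 with $N=2i+1$. The trial has four stages.

1. *Probe.* On $[0,T]$ apply $D=\dot p$, where $p(t)=\sum_q(\chi_q\psi_q)(t-i-1)$. The support of $p$ lies in $(0,i+2)$.
2. *Fit.* Select any $\hat f\in\mathcal P_i$ with $\hat f(x_s)=v(s)$ for $0\le s\le i+2$. If there is none, take $\hat f=0$.
3. *Steer.* Let $X=x$ up to $T-1$, and let $X$ solve $\dot X=\hat f(X_t)$ on $[T-1,T]$. Continue $X$ linearly to $X(T+1)=0$ and keep it zero until $T+1+j$. Apply $D=\dot X-\hat f(X_t)$ on $[T,T+1+j]$.
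4. *Test.* Apply $D=0$ for one more unit. Stop the reset if $|x|+|\dot x|\le1$ was observed on $[T+1,T+1+j]$. Otherwise start the next trial.

Every trial has finite duration and bounded input, whether or not its hypothesis is true. We claim that the test is passed when $f\in\mathcal P_i$.

First, the probe has little lasting effect. The function $z=x-p$ satisfies

$$\dot z=f(z_t)+[f(z_t+p_t)-f(z_t)].$$

The bracket vanishes outside a set of measure $(i+1)\eta$. As long as $|z|\le2\beta_1$, it is bounded by $2\Gamma$, so its integral in absolute value is at most 1. By (13), $|z|\le\beta_0<2\beta_1$ then holds. By continuity, $|z|\le\beta_0$ and $|\dot z|\le\Gamma$ on all of $[0,T]$.

Second, the fit is accurate. Let $\mathcal K$ be the set of $\Gamma$-Lipschitz histories on $[-i,0]$ bounded by $\beta_1$, and let $\psi\in\mathcal K$. Some $\psi_q$ is within $\varepsilon$ of $\psi-z_{i+1}$. Let $\Theta$ consist of 0, the delays of $f$ and the delays of $\hat f$. Lemma 2 provides $\sigma\in(0,\eta)$ with $\chi_q(\sigma-\theta)=1$ for all $\theta\in\Theta$. At the time $s=i+1+\sigma$,

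$$x(s-\theta)=z(i+1+\sigma-\theta)+\psi_q(\sigma-\theta),$$

and hence

$$|x(s-\theta)-\psi(-\theta)|\le3\Gamma\eta+\varepsilon\le2\varepsilon\qquad(\theta\in\Theta).$$

A fit exists, since $f$ itself is one. Therefore $\hat f(x_s)=f(x_s)$, and (a) gives

$$|f(\psi)-\hat f(\psi)|\le4\Gamma\varepsilon\qquad(\psi\in\mathcal K). \tag{14}$$

Third, the steering succeeds. On $[T-1-i,T-1]$ the probe has ended, so $X=z$ there. Applying (13) to $\hat f$ shows that $X_t\in\mathcal K$ for $T-1\le t\le T+1+j$. On this interval, as long as $|x-X|\le1$, (14) gives

$$|\dot x-\dot X|=|f(x_t)-\hat f(X_t)|\le\Gamma\|x_t-X_t\|_i+4\Gamma\varepsilon .$$

By Gronwall's inequality, both $|x-X|$ and $|\dot x-\dot X|$ are at most $4\Gamma\varepsilon\exp[\Gamma(j+2)]=1/2$. The test is passed, as claimed.

The reset therefore stops for every $f\in\mathcal P$. It may stop at a trial whose hypothesis is false, but this does no harm. If $j\ge r$, the passed test and (A3) bound $x$ and $\dot x$ during the last unit in terms of $f$ alone. Thus (4) holds, and Theorem 2 gives Theorem 1. ∎

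In particular, no bound on the product of Lipschitz constant and loop delay is needed. This does not conflict with [10,11], where the state is seen only at discrete times.

*A class that cannot be synchronized.* If the system remembers a running maximum, even a brief probe has a lasting effect. The following adversary argument, in the spirit of [10], shows that Theorem 1 does not extend to all Lipschitz functionals.

**Proposition.** *Fix any coupling, any driver and the initial function $x\equiv0$, with $n=1$. There is a response*

$$f(\phi)=c+a\big(\max_{[-1,0]}\phi\big)-b\big(\max_{[-1,0]}(-\phi)\big),$$

*with $a,b$ nondecreasing and 32-Lipschitz, whose solution is unbounded.*

*Proof.* Call $(f,\rho)$ a *stage* if $a$ and $b$ are constant on $[\rho,\infty)$ and the first times $t_0,t_1$ at which $|x|$ equals $\rho,2\rho$ exist and satisfy $t_1-t_0\le1/2$.

The input on $[0,1]$ does not depend on $f$. One of the choices $f\equiv\pm4$ therefore gives $|x(1)|\ge4$, and this is a stage with $\rho=1$ or $\rho=2$.

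Given a stage, suppose $x(t_1)=2\rho$. The opposite sign is treated in the same way with $b$. Define $f^+$ by adding $32\min\{(\xi-\rho)_+,\rho\}$ to $a(\xi)$, and let $x^+$ be its solution. The two solutions agree up to $t_0$, so their inputs agree up to $t_0+1$.

Since $f^+\ge f$ and both are nondecreasing in $\phi$, comparison gives $x^+\ge x$ and $\dot x^+\ge\dot x$ on $[t_0,t_0+1]$. On $[t_1,t_0+1]$ the running maximum of $x^+$ is at least $2\rho$, so $\dot x^+-\dot x\ge32\rho$ there. Hence $x^+-x\ge16\rho$ at time $t_0+1$.

One of the two solutions thus passes the levels $2\rho,4\rho,8\rho$ in absolute value during $[t_0,t_0+1]$. This yields a new stage at level $2\rho$ or $4\rho$, whose functional agrees with $f$ for $\|\phi\|_1\le\rho$. Repeating the step, we obtain functionals that stabilize on every bounded set. The solution of their limit reaches all the successive levels. ∎

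## IV. Targeting a prescribed accuracy

Let $M(\varepsilon)$ be the number of intervals $[k,k+1]$, $k\ge0$, on which $|e|$ exceeds $\varepsilon$ somewhere. Let $\mathcal O=\{y_t:t\ge\tilde r\}$ be the driver orbit, with the norm $\|\cdot\|_{\tilde r}$. Let $\mathcal N(\varepsilon)$ be the least number of sets of diameter at most $\varepsilon$ that cover it, and let

$$d=\limsup_{\varepsilon\to0}\frac{\log\mathcal N(\varepsilon)}{\log(1/\varepsilon)}$$

be its upper box dimension.

Dimension is known to govern the accuracy of analogue forecasts [13], and $d-1$ appears in recurrence rates of flows [19]. Here the response is learned inside the loop, so its errors change the data from which it is learned. The exponent nevertheless depends on the driver alone.

**Theorem 3.** *(i) The dimension $d$ is finite. For the coupling of Section II, with any reset, $M(\varepsilon)=O(\varepsilon^{-\kappa})$ for every $\kappa>d$. If the closure of $\mathcal O$ contains no equilibrium, this holds for every $\kappa>d-1$. The constants depend on the two systems and their initial functions.*

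*(ii) Let $d\ge2$ be an integer, $m=n=2d+1$ and $g=y$. For every coupling, every response and every initial function of the response, there is a driver orbit of dimension $d$, with no equilibrium in its closure, for which $M(\varepsilon)\ge\varepsilon^{-(d-1)+o(1)}$.*

*Proof of (i).* By Gronwall's inequality there is $L$ such that

$$\|y_{a+s}-y_{a'+s}\|_{\tilde r}\le\exp(Ls)\|y_a-y_{a'}\|_{\tilde r}\qquad(s\ge0). \tag{15}$$

Finiteness of $d$ follows from the standard smoothing argument (compare [20]). Histories at distance $\varepsilon$ are, after time $\tilde r$, at distance $O(\varepsilon)$ in $C^1$. A piece of orbit of diameter $\varepsilon$ is therefore mapped into at most $N_0$ pieces of diameter $\varepsilon/2$, with $N_0$ independent of $\varepsilon$. So the orbit after time $(l+1)\tilde r$ is covered by $N_0^{\,l}$ sets of diameter $O(2^{-l})$, and the earlier part by $O(l2^l)$ such sets.

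Next we find $O(\varepsilon^{-\kappa})$ sets of diameter $\varepsilon$ whose union the orbit visits in every time interval of length 2. We call them a *section*. For $\kappa>d$, a minimal cover will do.

If there is no equilibrium in the closure, all arcs $\{y_t:a\le t\le a+1\}$ have diameter at least some $\gamma>0$. Otherwise a limit of such arcs would be a constant solution. Each arc is connected, so it meets at least $\gamma/\varepsilon$ sets of a cover; in particular $d\ge1$. A maximal family of arcs at mutual distances greater than $\varepsilon$ thus has at most $\varepsilon\mathcal N(\varepsilon)/\gamma$ members.

Every arc comes within $\varepsilon$ of a member of this family. By (15), the orbit then comes within $\exp(L)\varepsilon$ of that member's endpoint at some time in $[a,a+2]$. After rescaling $\varepsilon$, this gives a section for every $\kappa>d-1$.

Now choose $k_1$ so large that, from $k_1$ on, the last attempt is running, both constants $\Lambda,\tilde\Lambda$ have settled and (12) holds. Take also $k_1\ge\tilde r$. Put

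$$\bar M(\varepsilon)=\#\{k\ge k_1:E_k>\varepsilon\},\qquad w=\max(\Lambda,\tilde\Lambda)+h+1.$$

For $k\ge k_1+w+2$, choose $a_k\in[k-w-2,k-w]$ with $y_{a_k}$ in the section.

Fix $K>1$. Call $k$ *good* if $|e|+|\dot e|\le K\varepsilon$ on $[k-w-2,k+w+2]$. At most $(2w+4)\bar M(K\varepsilon)$ indices are not good. For good $k$, the functions $e(a_k+\cdot)$ on $[0,2w+2]$ can be divided into $N_K$ sets of diameter $\varepsilon$, with $N_K$ independent of $\varepsilon$, by the Arzelà-Ascoli theorem. Label a good index by this set and by the section set containing $y_{a_k}$.

Suppose $k\le k'-w-3$ have the same label. By (15), the signals $y(a_k+\cdot)$ and $y(a_{k'}+\cdot)$ differ by $O(\varepsilon)$ on $[0,2w+2]$. The corresponding errors differ by at most $\varepsilon$. Since $x=e+g$, the choice of $w$ ensures that every history of $y$ or $x$ entering (7) at step $k'$ has a recorded analogue within $O(\varepsilon)$. Hence

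$$\delta_{k'}+\tilde\delta_{k'}\le C\varepsilon,$$

where $C$ does not depend on $K$. Each label has at most $w+3$ indices without such a predecessor. With (12), we obtain for $0<\varepsilon\le1$

$$\bar M(C_1\varepsilon)\le C_2\bar M(K\varepsilon)+C_3(K)\,\varepsilon^{-\kappa}, \tag{16}$$

where $C_1$ and $C_2$ do not depend on $K$.

Choose $K$ so that $\lambda=K/C_1>1$ and $\lambda^\kappa\ge2C_2$. Then $\mu(\varepsilon)=\varepsilon^\kappa\bar M(\varepsilon)$ satisfies

$$\mu(\varepsilon)\le\tfrac12\mu(\lambda\varepsilon)+C_4\qquad(\varepsilon\le C_1).$$

Because $E_k\to0$, the function $\mu$ is bounded on $[C_1,\infty)$. Iteration shows that it is bounded everywhere. Finally, $M\le\bar M+k_1$. ∎

*Proof of (ii).* Take $y=(u,z)\in\mathbb C^d\times\mathbb R$ with

$$\dot u_a=2\pi\mathrm i\,2^{(a-1)/d}u_a\quad(a=1,\dots,d),\qquad\dot z=-z+F(u),$$

and the constant initial function $u_a=1$, $z=0$. For any bounded Lipschitz $F$, the variable $u$ is dense in a $d$-torus, and $z$ approaches a Lipschitz graph over that torus exponentially fast. The orbit therefore has dimension $d$, and its closure contains no equilibrium.

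The numbers $1,2^{1/d},\dots,2^{(d-1)/d}$ form a basis of a real number field of degree $d$. By Perron's theorem [21], there is $\gamma>0$ such that

$$\max_{1\le a<d}\operatorname{dist}(l\,2^{a/d},\mathbb Z)\ge\gamma\, l^{-1/(d-1)}$$

for all integers $l\ge1$. Rounding $|t-s|$ to the nearest integer and decreasing $\gamma$ gives

$$|u(t)-u(s)|\ge\gamma|t-s|^{-1/(d-1)}\qquad(|t-s|\ge1/4,\ \ t,s\ge0). \tag{17}$$

For $j\ge1$ and $2^j\le k<2^{j+1}$, set

$$A_k=u([k+\tfrac14,k+\tfrac34]),\qquad\varepsilon_j=\tfrac\gamma3\,2^{-(j+1)/(d-1)},\qquad b_k(u)=j^{-2}\big(\varepsilon_j-\operatorname{dist}(u,A_k)\big)_+ .$$

By (17), bumps with the same $j$ have disjoint supports, and $b_k(u(t))=0$ for $0\le t\le k$. Thus $F=\sum_k\sigma_kb_k$ is bounded and Lipschitz for every choice of $\sigma_k\in\{0,1\}$.

The driver up to time $k$ depends only on the $\sigma_l$ with $l<k$. The same is then true of $x(k+1)$. On the other hand, $z(k+1)$ depends only on the $\sigma_l$ with $l\le k$, and changing $\sigma_k$ changes it by at least $j^{-2}\varepsilon_j/6$. Choosing the $\sigma_k$ successively, we obtain

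$$|e(k+1)|\ge\frac{\varepsilon_j}{12j^2}\ge\gamma'\,\frac{k^{-1/(d-1)}}{(\log k)^2}\qquad\text{for all }k\ge2,$$

with a constant $\gamma'>0$. This gives the stated bound on $M$. ∎

## V. Conclusion

We have designed a delay coupling that reaches all the targets of the OPCL scheme, as well as anticipating and nonlinear ones. It works from every initial state, without the equations or internal delays of either system, and across any known loop delay. Such a coupling exists exactly when the response can be reset to a bounded set. Waiting provides a reset for dissipative systems of Mackey-Glass type, and brief probing provides one for the class $\mathcal P$. For drivers that stay away from equilibria, the time spent out of synchrony is governed by the exponent $d-1$, which is optimal in general.

The results have limits. As in [3], all variables are coupled and the signals, including derivatives, are taken to be exact. We prove global attraction, not Lyapunov stability, and the transients may be large. The stored record grows with time. The probing reset is an existence construction with very large inputs, whereas the dissipative design needs only formulas (6), (8) and (9) and a waiting rule. We have not tested the design numerically, and the effect of measurement noise remains open.
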